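\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The least dimension of an $\alpha\beta$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A point moves on the circle, at each step by one of $r$ rationally independent rotations. We prove that its orbit has lower box dimension at least $1/r$. For almost all angles, and for all algebraic angles, some orbit closure has Hausdorff and box dimension exactly $1/r$. For certain other angles every orbit closure has Hausdorff dimension one.
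\end{abstract}
\maketitle

\section{Introduction}
This paper is about how small an orbit on the circle can be when one may choose, at each step, among several irrational rotations. The question goes back to Engelking \cite{Engelking} and Katznelson \cite{Katznelson}. Feng and Xiong \cite{FX} connected it with the conjecture of \cite{FHR} on affine embeddings of Cantor sets, and it was studied further in \cite{Yu}, \cite{Baker} and \cite{Hochman}. We find the optimal lower bound on the box dimension for any number of rotations, and we show that typical angles attain it.

Let $\T=\R/\Z$, let $\N=\{0,1,2,\ldots\}$, and fix $\alpha=(\alpha_1,\ldots,\alpha_\ell)\in\R^\ell$. An \emph{$\alpha$-orbit} is a sequence $(x_n)_{n\in\N}$ in $\T$ such that every step $x_{n+1}-x_n$ is one of the $\alpha_i$ modulo $1$. An \emph{$\alpha$-set} is a non-empty closed set $K\subset\T$ such that
\[
K\subset (K-\alpha_1)\cup\cdots\cup(K-\alpha_\ell).
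\]
Every $\alpha$-set contains an $\alpha$-orbit, and the closure of an $\alpha$-orbit is an $\alpha$-set. When $\ell=2$ the traditional name is \emph{$\alpha\beta$-set}.

If $\nu\cdot\alpha\in\Z$ for some $\nu\in\N^\ell\setminus\{0\}$, there is a finite $\alpha$-set. Otherwise we call $\alpha$ \emph{aperiodic}. The \emph{rank} of $\alpha$ is
\[
r=\dim_\Q(\Q+\Q\alpha_1+\cdots+\Q\alpha_\ell)-1,
\]
and $\alpha$ is \emph{independent} if $r=\ell$. Engelking asked whether an $\alpha\beta$-set with independent angles can be nowhere dense. The answer is

\begin{theorem}[\cite{Katznelson}]\label{Katz}
For every independent $\alpha\in\R^2$ there is a nowhere dense $\alpha$-set. For some independent $\alpha\in\R^2$ there is an $\alpha$-set of Hausdorff dimension zero.
\end{theorem}

The box dimension, on the other hand, cannot vanish.

\begin{theorem}[\cite{FX}]\label{FengXiong}
Let $\alpha\in\R^\ell$ be aperiodic of rank $r$, and let $K$ be an $\alpha$-set. The lower box dimension of $K$ is at least $1/(r+1)$. It is at least $1/2$ if $\ell=2$, and equals $1$ if $r=1$.
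\end{theorem}

Yu \cite{Yu} improved the first bound for algebraic angles. Baker \cite{Baker} proved that if one of two angles is a Liouville number and the other is not, then every $\alpha\beta$-set has upper box dimension one. Hochman \cite{Hochman} showed that the bound $1/2$ is attained for suitably constructed pairs of angles.

To our knowledge two problems have remained open. The first is whether the small dimensions found by Katznelson and Hochman are due to their special choice of angles: what is the least dimension of an $\alpha$-set for almost every $\alpha$, or for $\alpha=(\sqrt2,\sqrt3)$? The second is to find the optimal bound in Theorem \ref{FengXiong} for more than two rotations. We solve both.

Some Diophantine notation is needed. We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the corresponding distance to the nearest integer point. For independent $\alpha\in\R^r$ and real $Q\geq1$ set
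\[
\psi(Q)=\min\{\|q\alpha\| : q\in\Z,\ 1\leq q\leq Q\}.
\]
The uniform and ordinary exponents of simultaneous approximation are
\[
\hat\lambda(\alpha)=\liminf_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q},\qquad
\lambda(\alpha)=\limsup_{Q\to\infty}\frac{-\log\psi(Q)}{\log Q}.
\]
Dirichlet's theorem gives $1/r\leq\hat\lambda\leq\lambda$. We have $\lambda(\alpha)=1/r$ for almost every $\alpha$ by the Borel--Cantelli lemma, and for every independent $\alpha$ with algebraic coordinates by Schmidt's theorem (\cite{Schmidt}, Chapter VI). We say that an orbit has \emph{frequencies} $\theta=(\theta_1,\ldots,\theta_r)$ if, for each $i$, the set of times at which the step is $\alpha_i$ has density $\theta_i$. The first problem is answered by

\begin{theorem}\label{thin}
Let $r\geq2$, let $\alpha\in\R^r$ be independent, and let $\theta$ be a probability vector with positive entries.
\begin{enumerate}
\item If $\lambda(\alpha)=1/r$, there is an $\alpha$-orbit with frequencies $\theta$ whose closure has Hausdorff dimension and box dimension $1/r$. No $\alpha$-set has smaller Hausdorff dimension.
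\item In every case there is an $\alpha$-orbit with frequencies $\theta$ whose closure has Lebesgue measure zero and lower box dimension at most $\hat\lambda(\alpha)$.
\end{enumerate}
\end{theorem}

Thus the least dimension of an $\alpha\beta$-set is $1/2$ for almost every pair of angles, and for every independent algebraic pair. For the second problem we improve Theorem \ref{FengXiong}, with no Diophantine hypothesis, to

\begin{theorem}\label{lower}
Let $\alpha\in\R^\ell$ be aperiodic of rank $r$, and let $K$ be an $\alpha$-set. There is $c>0$ such that, for all $\eps\in(0,1)$, at least $c\,\eps^{-1/r}$ arcs of length $\eps$ are needed to cover $K$. In particular the lower box dimension of $K$ is at least $1/r$.
\end{theorem}

By Theorem \ref{thin} this exponent is optimal for every rank. Finally, measure zero in Theorem \ref{thin} cannot be replaced by a stronger statement on Hausdorff measures that holds for all angles. Call \emph{gauge} a continuous non-decreasing function $h$ on $[0,\infty)$ which vanishes exactly at $0$, and let $\mathcal H^h$ be the associated Hausdorff measure.

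\begin{theorem}\label{thick}
Let $r\geq2$, and let $h$ be a gauge such that $h(t)/t\to\infty$ as $t\to0$. There is an independent $\alpha\in\R^r$ such that $\mathcal H^h(K)>0$ for every $\alpha$-set $K$. In particular, for some independent $\alpha\in\R^r$ all $\alpha$-sets have Hausdorff dimension one.
\end{theorem}

Section \ref{prelim} collects standard facts. In Section \ref{loops} we build orbits by concatenating loops which nearly close up. Hierarchical constructions of orbits already appear in \cite{Katznelson} and \cite{Hochman}. The point here is that, for prescribed angles, a reduced lattice basis supplies a bounded number of loops of nearly optimal length at each scale. The last three sections contain the proofs of Theorems \ref{thin}, \ref{lower} and \ref{thick}.

\section{Preliminaries}\label{prelim}
\subsection{Dimensions}
Let $\cN(K,\eps)$ be the least number of closed arcs of length at most $\eps$ that cover $K$. The lower and upper box dimensions of $K$ are the lower and upper limits of $\log\cN(K,\eps)/\log(1/\eps)$ as $\eps\to0$. Both are at least the Hausdorff dimension. We use the mass distribution principle in the following form.

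\begin{lemma}\label{visits}
Let $(x_n)$ be a sequence in a closed set $K\subset\T$, let $h$ be a gauge and let $C>0$. Assume that for every short enough open arc $I$ the set $\{n : x_n\in I\}$ has upper density at most $Ch(|I|)$. Then $\mathcal H^h(K)>0$.
\end{lemma}
\begin{proof}
Since $h$ is continuous and $K$ is compact, it is enough to consider finite covers of $K$ by short open arcs $I_k$. Upper density is subadditive, so $1\leq C\sum_k h(|I_k|)$.
\end{proof}

\subsection{The lattice of loops}
From here to the end of Section \ref{proofthin}, $\alpha\in\R^r$ is independent and $r\geq2$. The function $\psi$ is then positive and non-increasing. By Dirichlet's theorem
\[
D(Q):=\frac1{Q\,\psi(Q)^r}\geq1 .
\]
Consider the unimodular lattice
\[
\Gamma=\{(\nu,\ \nu\cdot\alpha-p) : \nu\in\Z^r,\ p\in\Z\}\subset\R^r\times\R .
\]
We write the points of $\R^r\times\R$ as $y=(\nu(y),\delta(y))$. If $y\in\Gamma$ and $\nu(y)\in\N^r$, then a piece of orbit with $\nu_i(y)$ steps equal to $\alpha_i$, for each $i$, has total displacement $\delta(y)$ modulo $1$. For $Q\geq1$ define the norm
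\[
|y|_Q=\max\bigl(\psi(Q)\,|\nu(y)|,\ Q\,|\delta(y)|\bigr).
\]

\begin{lemma}\label{basis}
There is $C_0\geq1$, depending only on $r$, such that for every $Q\geq1$ the lattice $\Gamma$ has a basis $b_0,\ldots,b_r$ with the following properties:
\begin{itemize}
\item $|b_i|_Q\leq C_0$ for all $i$;
\item if $v=\sum_i u_ib_i$ with $u_i\in\R$, then $|u_i|\leq C_0D(Q)\,|v|_Q$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
We use this consequence of Mahler's transference theorem (\cite{Cassels}, Chapter VIII): if the dual of a lattice in $\R^{r+1}$ has no non-zero vector of norm less than $1$, then the lattice has a basis whose vectors have norm at most a constant $C(r)$.

Let $\Gamma_Q$ be the image of $\Gamma$ under $(\nu,\delta)\mapsto(\psi(Q)\nu,Q\delta)$. Its dual consists of the vectors
\[
\Bigl(\frac{m-q\alpha}{\psi(Q)},\ \frac qQ\Bigr),\qquad m\in\Z^r,\ q\in\Z .
\]
Each non-zero one has norm at least $1$. This is clear if $|q|>Q$. It follows from the definition of $\psi$ if $1\leq|q|\leq Q$, and from $\psi(Q)\leq1$ if $q=0$. This gives the first property. The covolume of $\Gamma_Q$ is $1/D(Q)$, so Cramer's rule gives the second one after increasing the constant.
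\end{proof}

\subsection{A limit to uniform approximation}
The next lemma is classical. We include its proof for completeness.

\begin{lemma}\label{unbounded}
We have $\limsup_{Q\to\infty}Q\,\psi(Q)=\infty$. In particular $\hat\lambda(\alpha)\leq1$.
\end{lemma}
\begin{proof}
Forgetting coordinates of $\alpha$ can only decrease $\psi$, so we may take $r=2$. Assume that $\psi(Q)\leq B/Q$ for all $Q$. Let $q<q'$ be two consecutive points of discontinuity of $\psi$. Choose $p,p'\in\Z^2$ nearest to $q\alpha$ and $q'\alpha$, and set $\xi=q\alpha-p$, $\xi'=q'\alpha-p'$. Then
\[
|\xi'|<|\xi|\leq B/q' .
\]
The vectors $(q,p)$ and $(q',p')$ are not parallel, since otherwise $\xi'=(q'/q)\xi$. Let $w\in\Z^3\setminus\{0\}$ be their cross product, and let $u=(1,\alpha)$. From
\[
(q,p)=qu-(0,\xi),\qquad (q',p')=q'u-(0,\xi')
\]
we see that $w$ stays bounded as $q\to\infty$, and that $|w\cdot u|\leq2|\xi||\xi'|\to0$. Since $w$ takes finitely many values, $w\cdot u=0$ for large $q$. This contradicts the independence of $\alpha$.
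\end{proof}

\section{Concatenation of loops}\label{loops}
\subsection{From lattice vectors to orbits}
Let $\Gamma^+$ be the set of $y\in\Gamma$ such that $\nu(y)\in\N^r\setminus\{0\}$. The \emph{length} $L(y)$ of such a vector is the sum of the coordinates of $\nu(y)$.

\begin{lemma}\label{words}
Let $Y_1,Y_2,\ldots$ be non-empty finite subsets of $\Gamma^+$, and let $\eps_1,\eps_2,\ldots$ be positive numbers. Assume that for all $j$
\begin{itemize}
\item $\eps_{j+1}\leq\eps_j/2$, and $|\delta(y)|\leq\eps_j$ for $y\in Y_j$;
\item every element of $Y_{j+1}$ is a sum of elements of $Y_j$, with repetitions allowed.
\end{itemize}
Then there is an $\alpha$-orbit whose closure $K$ satisfies
\[
\cN(K,4\eps_j)\leq\sum_{y\in Y_j}L(y)\qquad\mbox{for all }j.
\]
If moreover $\max_{y\in Y_j}|\nu(y)/L(y)-\theta|\to0$, this orbit has frequencies $\theta$.
\end{lemma}
\begin{proof}
First observe that finitely many numbers in $[-\eps,\eps]$ whose sum lies in $[-\eps,\eps]$ can be ordered so that all partial sums lie in $[-\eps,\eps]$. Indeed, take a non-positive term when the current sum is non-negative, and a non-negative term when it is negative. When this is no longer possible, the remaining terms all have the same sign, so the remaining partial sums move monotonically to the total.

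To each $y\in Y_j$ we attach a word $w_j(y)$ in the letters $1,\ldots,r$ which contains the letter $i$ exactly $\nu_i(y)$ times. We call it a word of level $j$. For $j=1$ the letters are put in any order. For $y\in Y_{j+1}$ write $y=y_1+\cdots+y_k$ with $y_1,\ldots,y_k\in Y_j$, ordered so that
\begin{equation}\label{partial}
|\delta(y_1)+\cdots+\delta(y_m)|\leq\eps_j\qquad(0\leq m\leq k),
\end{equation}
and let $w_{j+1}(y)=w_j(y_1)\cdots w_j(y_k)$.

For a word $w=i_1\cdots i_n$ put $s(w)=\alpha_{i_1}+\cdots+\alpha_{i_n}\in\T$, so that $s(w_j(y))=\delta(y)$ modulo $1$. Let $F_j$ be the set of points $s(w)$, where $w$ is a proper prefix, possibly empty, of a word of level $j$. It has at most $\sum_{y\in Y_j}L(y)$ elements. A proper prefix of $w_{j+1}(y)$ consists of $w_j(y_1)\cdots w_j(y_m)$, for some $m<k$, followed by a proper prefix of $w_j(y_{m+1})$. By (\ref{partial}), every point of $F_{j+1}$ is therefore within $\eps_j$ of $F_j$. Hence, for all $J\geq j$, every point of $F_J$ is within $2\eps_j$ of $F_j$.

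Choose one word of each level $J$. The lengths of these words tend to infinity, because $\eps_J\to0$ and $\alpha$ is independent. So a subsequence converges letter by letter to an infinite word $i_1i_2\cdots$. Each point $x_n=s(i_1\cdots i_n)$ lies in $F_J$ for arbitrarily large $J$. Thus the closure of the orbit $(x_n)$ lies in the closed $2\eps_j$-neighborhood of $F_j$, which gives the covering estimate.

For fixed $j$, each word $i_1\cdots i_n$ is a concatenation of words of level $j$ followed by a word of bounded length. The limit points of its vector of letter frequencies therefore lie in the convex hull of $\{\nu(y)/L(y) : y\in Y_j\}$. This proves the last assertion.
\end{proof}

\subsection{Choice of the loops}

\begin{proposition}\label{scales}
There is $A\geq3$, depending only on $r$, with the following property. Let $\theta$ be a probability vector with positive entries, and let $(Q_j)_{j\geq1}$ satisfy $Q_1\geq1$ and $Q_{j+1}\geq2Q_j$. Then there is an $\alpha$-orbit with frequencies $\theta$ whose closure $K$ satisfies
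\begin{equation}\label{cover}
\cN\Bigl(K,\frac A{Q_j}\Bigr)\leq\frac{C_\theta\,\Pi_j}{\psi(Q_j)}\quad\mbox{for all }j,\qquad\mbox{where }\ \Pi_j=\prod_{i<j}A\,D(Q_i).
\end{equation}
The constant $C_\theta$ depends only on $r$ and $\theta$.
\end{proposition}
\begin{proof}
Write $\psi_j=\psi(Q_j)$, $D_j=D(Q_j)$ and $\theta_*=\min_i\theta_i$. Set $C_1=2(r+1)C_0$ and $A=4C_0C_1$. Define
\[
T_1=\frac{2C_1}{\theta_*\psi_1},\qquad
k_j=\Bigl\lceil 2C_0C_1D_j\frac{\psi_j}{\psi_{j+1}}\Bigr\rceil,\qquad
T_{j+1}=k_jT_j .
\]
Since $D_j\geq1$ and $\psi_j\geq\psi_{j+1}$, the numbers $M_j=T_j\psi_j$ satisfy
\begin{equation}\label{growth}
2M_j\leq M_{j+1}\leq AD_jM_j .
\end{equation}

Fix $j$, and let $b_0,\ldots,b_r$ be the basis given by Lemma \ref{basis} for $Q_j$. Expand the vector $t_j=(T_j\theta,0)$ as $\sum_i\tau_ib_i$, choose integers $a_i$ with $|a_i-\tau_i|\leq1/2$, and set
\[
Y_j=\Bigl\{\sum_{i=0}^r(a_i+\sigma_i)b_i\ :\ \sigma_0,\ldots,\sigma_r\in\{-1,0,1\}\Bigr\}.
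\]
Every $y\in Y_j$ satisfies $|y-t_j|_{Q_j}\leq C_1$, that is,
\begin{equation}\label{near}
|\nu(y)-T_j\theta|\leq\frac{C_1}{\psi_j}=\frac{C_1}{M_j}\,T_j,\qquad
|\delta(y)|\leq\eps_j:=\frac{C_1}{Q_j}.
\end{equation}
By (\ref{growth}) we have $C_1/M_j\leq2^{-j}\theta_*$. Hence $Y_j\subset\Gamma^+$, the lengths of its elements are at most $2T_j$, and $\nu(y)/L(y)$ tends to $\theta$ uniformly on $Y_j$ as $j\to\infty$.

Let us check that every $y\in Y_{j+1}$ is a sum of $k_j$ elements of $Y_j$. Since $t_{j+1}=k_jt_j$, the inequalities (\ref{near}) at level $j+1$ give
\[
|y-k_jt_j|_{Q_j}\leq C_1\max\Bigl(\frac{\psi_j}{\psi_{j+1}},\frac{Q_j}{Q_{j+1}}\Bigr)=C_1\frac{\psi_j}{\psi_{j+1}} .
\]
Write $y=\sum_i m_ib_i$ in the basis of level $j$, with $m_i\in\Z$. By Lemma \ref{basis},
\[
|m_i-k_j\tau_i|\leq C_0C_1D_j\frac{\psi_j}{\psi_{j+1}}\leq\frac{k_j}2,
\]
whence $|m_i-k_ja_i|\leq k_j$. So each integer $m_i-k_ja_i$ is a sum of $k_j$ elements of $\{-1,0,1\}$, which is what we needed.

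Lemma \ref{words} now provides an orbit with frequencies $\theta$ whose closure $K$ satisfies
\[
\cN(K,4C_1/Q_j)\leq2\cdot3^{r+1}\,T_j .
\]
We have $4C_1\leq A$, and $T_j\leq M_1\Pi_j/\psi_j$ by (\ref{growth}), with $M_1=2C_1/\theta_*$. This proves (\ref{cover}).
\end{proof}

\section{Proof of Theorem \ref{thin}}\label{proofthin}
\subsection{Angles with $\lambda=1/r$}
In this case $\psi(Q)=Q^{-1/r+o(1)}$, so $\log D(Q)=o(\log Q)$. The scales $Q_j$ must be close enough to control the upper box dimension, and far enough apart for $\Pi_j$ to be negligible. Define them by $\log Q_1=1$ and
\[
\log Q_{j+1}=\log Q_j+\sqrt{\omega_j\log Q_j},\qquad\mbox{where }\ \omega_j=\log\bigl(AD(Q_j)\bigr)\geq1 .
\]
Then $Q_{j+1}\geq2Q_j$ and $\omega_j=o(\log Q_j)$. It follows that
\[
\frac{\log Q_{j+1}}{\log Q_j}\longrightarrow1\qquad\mbox{and}\qquad
\frac{\omega_j}{\log Q_{j+1}-\log Q_j}\longrightarrow0 .
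\]
By summation, the second limit gives $\log\Pi_j=\sum_{i<j}\omega_i=o(\log Q_j)$. So the orbit closure $K$ of Proposition \ref{scales} satisfies
\[
\cN(K,A/Q_j)\leq Q_j^{1/r+o(1)} .
\]
For $A/Q_{j+1}\leq\eps<A/Q_j$ the first limit then gives
\[
\cN(K,\eps)\leq Q_{j+1}^{1/r+o(1)}=\eps^{-1/r+o(1)} .
\]
Thus the upper box dimension of $K$ is at most $1/r$.

It remains to see that every $\alpha$-set has Hausdorff dimension at least $1/r$. Fix $w>r$. By Khintchine's transference principle (\cite{Schmidt}, Chapter IV), the hypothesis $\lambda(\alpha)=1/r$ implies that there is $c>0$ with
\[
\|\nu\cdot\alpha\|\geq c\,|\nu|^{-w}\qquad\mbox{for all }\nu\in\Z^r\setminus\{0\}.
\]
Let $(x_n)$ be an $\alpha$-orbit. For $m<n$ we have $x_n-x_m=\nu\cdot\alpha$ modulo $1$, with $0<|\nu|\leq n-m$. So two visits to an arc of length $\eps$ are separated by a time at least $(c/\eps)^{1/w}$, and the visits have upper density at most $(\eps/c)^{1/w}$. Apply Lemma \ref{visits} with $h(t)=t^{1/w}$, and let $w$ decrease to $r$. This proves the first part of the theorem.

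\subsection{Arbitrary independent angles}
The number $\Pi_j$ depends only on $Q_1,\ldots,Q_{j-1}$. So we can choose $Q_j\geq2Q_{j-1}$ inductively in such a way that
\begin{itemize}
\item for even $j$, $Q_j\,\psi(Q_j)\geq j\,\Pi_j$, by Lemma \ref{unbounded};
\item for odd $j$, $\Pi_j/\psi(Q_j)\leq Q_j^{\hat\lambda(\alpha)+1/j}$, by the definition of $\hat\lambda$.
\end{itemize}
Let $K$ be given by Proposition \ref{scales}. For even $j$, inequality (\ref{cover}) bounds the Lebesgue measure of $K$ by $AC_\theta/j$, so this measure is zero. Along the odd $j$ it shows that the lower box dimension of $K$ is at most $\hat\lambda(\alpha)$.
\qed

\section{Proof of Theorem \ref{lower}}
We shall see that a covering by few arcs produces linearly independent integer vectors with a small determinant.

\subsection{The space spanned by the returns}
The subgroup of $\R$ generated by $1,\alpha_1,\ldots,\alpha_\ell$ is free of rank $r+1$. Choose an isomorphism $\phi$ from $\Z^{r+1}$ onto this group, and extend it to a linear form on $\R^{r+1}$.

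Take an $\alpha$-orbit in $K$, and represent it by real numbers $x_n\in[0,1)$. Define $g_n\in\Z^{r+1}$ by $\phi(g_n)=x_n-x_0$. The $g_n$ are pairwise distinct because $\alpha$ is aperiodic. The differences $x_{n+1}-x_n$ take finitely many values, so there is $B$ such that
\begin{equation}\label{lipschitz}
|g_n-g_m|\leq B\,|n-m|\qquad\mbox{for all }m,n.
\end{equation}

A \emph{coloring} is a map $\chi$ from $\N$ to a finite set. Let
\[
\Lambda(\chi)=\mathrm{span}_\R\{g_n-g_m : \chi(n)=\chi(m)\}.
\]
This space is never zero. Fix a coloring $\chi_0$, with $N_0$ colors, for which it has the least possible dimension. Call this space $\Lambda$ and its dimension $d$, so that $1\leq d\leq r+1$. By minimality, $\Lambda(\chi)=\Lambda$ for every coloring $\chi$ which refines $\chi_0$.

The group $\Lambda\cap\Z^{r+1}$ is a lattice in $\Lambda$, and $\phi$ is injective on it. We may therefore choose linear coordinates on $\Lambda$ of which the first is $\phi$. Determinants will be computed in these coordinates. There is $\kappa>0$ such that
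\begin{equation}\label{covolume}
|\det(y_1,\ldots,y_d)|\geq\kappa
\end{equation}
for all linearly independent $y_1,\ldots,y_d\in\Lambda\cap\Z^{r+1}$. None of these choices involves $\eps$.

Now let $\eps\in(0,1)$. The numbers $x_n$ are covered by $2\cN(K,\eps)$ intervals of length $\eps$. Color each $n$ by the pair formed of $\chi_0(n)$ and the first of these intervals that contains $x_n$. Call this coloring $\chi$, and let $N$ be the number of colors it actually uses. Then
\begin{equation}\label{colors}
N\leq2N_0\,\cN(K,\eps),\qquad\Lambda(\chi)=\Lambda,
\end{equation}
and
\begin{equation}\label{return}
\chi(m)=\chi(n)\quad\Longrightarrow\quad g_n-g_m\in\Lambda\ \mbox{ and }\ |\phi(g_n-g_m)|\leq\eps .
\end{equation}
Let $q$ be the least distance between two distinct integers of the same color. By (\ref{lipschitz}) and (\ref{return}), there is a non-zero $y_1\in\Lambda\cap\Z^{r+1}$ such that
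\begin{equation}\label{short}
|y_1|\leq Bq,\qquad|\phi(y_1)|\leq\eps .
\end{equation}

\subsection{Short generators}

\begin{lemma}\label{generators}
The space $\Lambda$ is spanned by vectors $z\in\Lambda\cap\Z^{r+1}$ such that
\[
|z|\leq7BN,\qquad|\phi(z)|\leq\frac{6N\eps}q .
\]
\end{lemma}
\begin{proof}
Form a graph on the $N$ colors by joining $\chi(m)$ to $\chi(n)$ whenever $|m-n|\leq q$. It is connected. Every ball of radius one has at least $q$ vertices, since $q$ consecutive integers have distinct colors. We bound the diameter in the usual way. Along a shortest path with $k$ edges, the balls of radius one about the vertices numbered $0,3,6,\ldots$ are disjoint. There are at least $(k+1)/3$ of them, so
\begin{equation}\label{diameter}
k+1\leq3N/q .
\end{equation}

For each color $\gamma$ choose a shortest path from $\chi(0)$ to $\gamma$. Its edges are given by pairs of times $(m_1,n_1),\ldots,(m_k,n_k)$ with $|n_i-m_i|\leq q$. Setting $n_0=0$, we have $\chi(n_i)=\chi(m_{i+1})$ for $0\leq i<k$, and $\chi(n_k)=\gamma$. Define
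\[
P(\gamma)=\sum_{i=1}^k(g_{n_i}-g_{m_i}).
\]
By (\ref{lipschitz}) and (\ref{diameter}), $|P(\gamma)|\leq Bqk\leq3BN$.

For $n\in\N$ let $f_n=g_n-P(\chi(n))$. Use the path chosen for $\gamma=\chi(n)$, and put $m_{k+1}=n$. Since $g_0=0$,
\[
f_n=\sum_{i=0}^k(g_{m_{i+1}}-g_{n_i}).
\]
In each term the two times have the same color. So (\ref{return}) and (\ref{diameter}) give
\[
f_n\in\Lambda\cap\Z^{r+1},\qquad|\phi(f_n)|\leq3N\eps/q .
\]
The vectors
\[
z_n=f_{n+1}-f_n=(g_{n+1}-g_n)-P(\chi(n+1))+P(\chi(n))
\]
therefore lie in $\Lambda\cap\Z^{r+1}$ and satisfy both bounds of the lemma. If $m<n$ have the same color, then
\[
g_n-g_m=f_n-f_m=z_m+\cdots+z_{n-1}.
\]
Hence the $z_n$ span $\Lambda(\chi)=\Lambda$.
\end{proof}

\subsection{The determinant}
Complete $y_1$ to a basis $y_1,\ldots,y_d$ of $\Lambda$ with vectors from Lemma \ref{generators}, and expand its determinant. Each term contains the coordinate $\phi$ of exactly one of the vectors. By (\ref{short}) and Lemma \ref{generators}, up to a factor independent of $\eps$, the term is bounded by
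\begin{itemize}
\item $\eps\cdot N^{d-1}$ if that vector is $y_1$;
\item $(N\eps/q)\cdot q\cdot N^{d-2}=\eps N^{d-1}$ otherwise.
\end{itemize}
The unknown return time $q$ has cancelled. By (\ref{covolume}), there is a constant $C$ independent of $\eps$ such that
\[
\kappa\leq C\eps N^{d-1}\leq C\eps N^r .
\]
Together with (\ref{colors}) this gives $\cN(K,\eps)\geq c\,\eps^{-1/r}$.
\qed

\section{Proof of Theorem \ref{thick}}
\subsection{The angles}
Set $q_0=1$. For $j\geq1$ choose inductively a multiple $q_j$ of $q_{j-1}$, so large that $q_j\geq(j+2)q_{j-1}$ and
\begin{equation}\label{gauge}
h(t)\geq q_{j-1}\,t\qquad\mbox{for }0<t\leq1/q_j .
\end{equation}
Put $\rho_j=q_j/q_{j+1}$, which tends to zero. Let $v_j\in\Z^r$ be the vector whose coordinate of index $j$ modulo $r$ is $2$ and whose other coordinates are $1$. Any $r$ consecutive $v_j$ form a basis of $\R^r$. Define
\[
\alpha=\sum_{k\geq1}\frac{v_k}{q_k},\qquad\xi_j=q_j\sum_{k>j}\frac{v_k}{q_k}\quad(j\geq0).
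\]
Then $q_j\alpha=\xi_j$ modulo $\Z^r$, and all the coordinates of $\xi_j$ lie in $[\rho_j,3\rho_j]$.

The vector $\alpha$ is independent. Indeed, suppose that $\nu\in\Z^r$ and $\nu\cdot\alpha\in\Z$. Then $\nu\cdot\xi_j$ is an integer which tends to zero, so it vanishes for large $j$. Since $v_j/q_j=\xi_{j-1}/q_{j-1}-\xi_j/q_j$, we get $\nu\cdot v_j=0$ for large $j$, whence $\nu=0$.

\subsection{Visits to an arc}
Let $(x_n)$ be any $\alpha$-orbit. If $0<n-m\leq1/(6\rho_j)$, then $q_j(x_n-x_m)$ is congruent modulo $1$ to a number in $[(n-m)\rho_j,1/2]$. Therefore
\begin{equation}\label{drift}
0<n-m\leq\frac1{6\rho_j}\quad\Longrightarrow\quad\|x_n-x_m\|\geq\frac{n-m}{q_{j+1}} .
\end{equation}
Let $I$ be an arc of length $\eps$, where $1/q_{j+1}\leq\eps<1/q_j$ and $j\geq1$. By (\ref{drift}) at level $j-1$, two visits to $I$ are separated by a time greater than $1/(6\rho_{j-1})$. By (\ref{drift}) at level $j$, within a block of $\lfloor1/(6\rho_j)\rfloor+1$ consecutive times, any two visits are at most $\eps q_{j+1}$ apart. Such a block thus contains at most $1+6\rho_{j-1}\eps q_{j+1}$ visits. So the upper density of the visits to $I$ is at most
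\[
6\rho_j\,(1+6\rho_{j-1}\eps q_{j+1})=\frac{6q_j}{q_{j+1}}+36\,q_{j-1}\eps .
\]
By (\ref{gauge}) we have $q_j/q_{j+1}\leq h(1/q_{j+1})\leq h(\eps)$ and $q_{j-1}\eps\leq h(\eps)$. The upper density is therefore at most $42\,h(\eps)$, and Lemma \ref{visits} shows that $\mathcal H^h(K)>0$ for every $\alpha$-set $K$. For the last assertion of the theorem, take $h(t)=t\log(1/t)$ near $0$.
\qed

\end{document}
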